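# The sharp weak-type inequality for Riesz potentials without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Wang determined the norm of the Riesz potential $I_s:L^1(\mathbb R^n)\to L^{n/(n-s),\infty}(\mathbb R^n)$ for all $0<s<n$. We give a short, self-contained proof of their theorem. For $s<2$ we compare the potential with an explicit subsolution in a half-space. The case $s\ge2$ then follows from Jensen's inequality. The proof uses only calculus and basic measure theory.

## 1. Introduction

Let $n\ge1$ and $0<s<n$, and put $p=n-s$. Let $v_n$ be the volume of the unit ball, and let $\sigma=nv_n$ be the measure of the unit sphere (counting measure if $n=1$). The Riesz potential is $I_s=\gamma_{n,s}U_s$, where

$$
U_sf(x)=\int_{\mathbb R^n}\frac{f(z)}{|x-z|^{n-s}}\,dz,\qquad 
\gamma_{n,s}=\frac{\Gamma((n-s)/2)}{2^s\pi^{n/2}\Gamma(s/2)}.
$$

Write

$$
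\|g\|_{n/p,\infty}=\sup_{\lambda>0}\lambda\,|\{|g|>\lambda\}|^{p/n},
\qquad
A_s=\frac{\Gamma(s/2)\,\Gamma((n+2-s)/2)}{\Gamma(n/2)}.
$$

Let $\mathcal C_{n,s}$ be the best constant in $\|I_sf\|_{n/p,\infty}\le \mathcal C_{n,s}\|f\|_1$.

**Theorem** (Tang–Wang [9]).

**(a)** *If $0<s<\min\{2,n\}$, then $\mathcal C_{n,s}=\gamma_{n,s}v_n^{(n-s)/n}A_s$. The constant is attained by $c(R^2-|z|^2)^{-s/2}\chi_{B_R}(z)$ for every $c\ne0$ and $R>0$.*

**(b)** *If $2\le s<n$, then $\mathcal C_{n,s}=\gamma_{n,s}v_n^{(n-s)/n}$. The constant is attained by every nonzero nonnegative $f\in L^1$.*

### Previous proofs

Part (a) is a form of the statement that balls minimize Riesz capacity among sets of given volume. That statement was proved by Watanabe [11], Betsakos [2] and Méndez-Hernández [6], and a sharp quantitative version was recently given by Wang and Liu [10]. All these proofs rest on symmetrization.

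The shortest route to (a) known to me is the energy argument used in [9]. It combines three ingredients:

- a truncation estimate in $\dot H^{s/2}$;
- the fractional Pólya–Szegő inequality, which is usually deduced from the Riesz rearrangement inequality;
- a duality argument with M. Riesz's equilibrium measure of the ball [8].

Part (b) has a separate proof in [9]. It uses the superharmonicity of $(I_sf)^{(n-2)/(n-s)}$, the Newtonian isocapacitary inequality [7], approximation by smooth functions, and an earlier limiting formula of Tang.

### What is new

The contribution of this note is the proof. It uses no symmetrization, isoperimetric inequality, capacity, Fourier transform or Sobolev space, and it applies directly to every $f\in L^1$.

1. To a compact set $E\subset\mathbb R^n$ we attach an explicit function $W$ on $\mathbb R^{n+1}$, built from $\int_E|X-z|^{-n}dz$, and show that it is a subsolution of an elliptic equation (Lemma 2). The second derivative test then gives the upper bound in (a). To my knowledge this subsolution is new, and this is the first proof of (a) in all dimensions without symmetrization.
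2. The upper bound in (b) is deduced from (a) by one application of Jensen's inequality.
3. A single identity, which comes from the product of the roots of a quadratic (Lemma 1), gives both the subsolution property and Riesz's formula for the potential of the extremals.

### Related ideas

The operator $L$ below is the extension operator of Caffarelli and Silvestre [3]. Testing against a potential of $\chi_E$, estimated by the bathtub principle, goes back to Ahlfors and Beurling [1] in the plane. The pairing of opposite rays in Lemma 1 is the device in Newton's shell theorem.

The closest method is that of Deng [5]. He extends the Newtonian equilibrium potential to $\mathbb R^{n+1}$, proves a gradient estimate by completing a square, and composes with the solution of an ordinary differential equation to get a supersolution. This bounds Riesz capacities from *above* by Newtonian capacity. Since volume is a limiting Riesz capacity [4], it also recovers the Newtonian isocapacitary inequality. Lemma 2 has the same pattern. However, it starts from Lebesgue measure on $E$, needs no equilibrium potential, and gives the *lower* bound on Riesz capacity that (a) requires.

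None of the cited results is used below.

## 2. An integral identity

**Lemma 1.** *Let $c>0$, $x\in\mathbb R^n$, and $q(z)=(c-2x\cdot z)/|z|^2$ for $z\in\mathbb R^n\setminus\{0\}$. For every Borel function $g\ge0$ on $(0,\infty)$,*

$$
\int_{\{q>0\}}g(q(z))\,\frac{dz}{|z|^n}=\frac\sigma2\int_0^\infty g(t)\,\frac{dt}{t}.
$$

*Proof.* For $t>0$ and a unit vector $\theta$, the quadratic $t\rho^2+2(x\cdot\theta)\rho-c$ has one positive root $\rho_t(\theta)$. Its other root is $-\rho_t(-\theta)$, so

$$
\rho_t(\theta)\rho_t(-\theta)=c/t.
$$

For $\rho>0$, we have $q(\rho\theta)>t$ exactly when $\rho<\rho_t(\theta)$. Use polar coordinates and pair $\theta$ with $-\theta$. For $0<t<t'$ this gives

$$
\int_{\{t<q\le t'\}}\frac{dz}{|z|^n}
=\int_{S^{n-1}}\log\frac{\rho_t(\theta)}{\rho_{t'}(\theta)}\,d\theta
=\frac\sigma2\log\frac{t'}t .
$$

This is the claim for $g=\chi_{(t,t']}$, and these intervals determine the measure. ∎

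## 3. The subsolution

In Sections 3 and 4 we assume $0<s<\min\{2,n\}$. Write $X=(x,y)\in\mathbb R^n\times\mathbb R$, and identify $\mathbb R^n$ with $\{y=0\}$. On $\{y>0\}$ let

$$
L=\Delta_X+\frac{1-s}{y}\,\partial_y .
$$

For $z\in\mathbb R^n$, direct differentiation gives

$$
L|X-z|^{-k}=k(k-p)\,|X-z|^{-k-2}. \tag{1}
$$

Define a decreasing diffeomorphism $H$ of $(0,\infty)$, and then a function $\Phi$ on $(0,\infty)$, by

$$
H(\tau)=\frac\sigma2\int_\tau^\infty(1+t)^{-n/2}\,\frac{dt}t,
\qquad
\Phi(H(\tau))=\frac p2\int_\tau^\infty t^{s/2}(1+t)^{-n/2}\,\frac{dt}t .
$$

Differentiating twice in $\tau$, we find that at $h=H(\tau)$,

$$
\Phi'(h)=\frac p\sigma\,\tau^{s/2}>0,\qquad 
\Phi''(h)=-\frac s\sigma\,(1+\tau)^{n/2}\,\Phi'(h). \tag{2}
$$

As $\tau\to0$, the value $\Phi(H(\tau))$ increases to $\frac p2\mathrm B(\frac s2,\frac p2)=A_s$, where $\mathrm B$ is the beta function. As $\tau\to\infty$, we have $H(\tau)\sim v_n\tau^{-n/2}$ and $\Phi(H(\tau))\sim\tau^{-p/2}$. Thus

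$$
0<\Phi<A_s,\qquad \Phi(h)\sim(h/v_n)^{p/n}\quad\text{as }h\to0. \tag{3}
$$

**Lemma 2.** *Let $E\subset\mathbb R^n$ be compact with $|E|>0$. For $X\in\mathbb R^{n+1}\setminus E$ put*

$$
h(X)=\int_E\frac{dz}{|X-z|^n},\qquad W(X)=\Phi(h(X)).
$$

*Then $LW\ge0$ on $\{y>0\}$.*

*Proof.* Fix $X=(x,y)$ with $y>0$. Define $\tau$ by $h(X)=H(\tau)$, and let $m=\int_E|X-z|^{-n-2}dz$. Translating $E$ and $X$ by the same horizontal vector, we may assume that

$$
\int_E z\,|X-z|^{-n-2}\,dz=0. \tag{4}
$$

Then $\nabla h(X)=-nmX$, while $Lh(X)=nsm$ by (1). The chain rule and (2) give

$$
LW=\Phi'(h)\,Lh+\Phi''(h)\,|\nabla h|^2
=nsm\,\Phi'(h)\left(1-\frac{m|X|^2}{v_n(1+\tau)^{-n/2}}\right).
$$

So it suffices to show that $m|X|^2\le v_n(1+\tau)^{-n/2}$.

Put

$$
q(z)=\frac{|X-z|^2}{|z|^2}-1=\frac{|X|^2-2x\cdot z}{|z|^2},
\qquad
d\nu=\frac{dz}{|X-z|^n}=(1+q)^{-n/2}\frac{dz}{|z|^n},
$$

and let $D=\{q>\tau\}$. By Lemma 1, $\nu(D)=H(\tau)=\nu(E)$, so $\nu(D\setminus E)=\nu(E\setminus D)$. The bounded function $q/(1+q)$ is at least $\tau/(1+\tau)$ on $D$ and at most $\tau/(1+\tau)$ off $D$. Its $\nu$-integral over $E$ is therefore at most its $\nu$-integral over $D$. Using (4) first and Lemma 1 afterwards, we obtain

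$$
\begin{aligned}
m|X|^2&=\int_E\frac{|X|^2-2x\cdot z}{|X-z|^{n+2}}\,dz
=\int_E\frac q{1+q}\,d\nu\\
&\le\int_D\frac q{1+q}\,d\nu
=\frac\sigma2\int_\tau^\infty(1+t)^{-n/2-1}\,dt
=v_n(1+\tau)^{-n/2}. \qquad ∎
\end{aligned}
$$

The choice of $\Phi$ is explained by the unit ball. For $E=\overline{B_1}$ and $X=(0,y)$, we have $\tau=y^2$ and $D=E$ up to a null set. The differential equation in (2) is the condition that $LW=0$ at these points.

## 4. Proof of (a)

### The upper bound

Since $|U_sf|\le U_s|f|$, we may assume $0\le f\in L^1$. Extend the potential to $\{y\ge0\}$ by

$$
U(X)=\int_{\mathbb R^n}|X-z|^{-p}f(z)\,dz\in[0,\infty].
$$

By Fatou's lemma, $U$ is lower semicontinuous. On $\{y>0\}$ it is smooth, and $LU=0$ by (1). Clearly

$$
U(x,y)\le U(x,0),\qquad U(x,y)\le y^{-p}\|f\|_1. \tag{5}
$$

Let $E$ be a compact subset of $\{U_sf>A_s\}$ with $|E|>0$. Take $W$ from Lemma 2, and set $W=A_s$ on $E$. By (3), $W$ is upper semicontinuous and tends to $0$ at infinity.

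**Claim:** $W\le U$ on $\{y\ge0\}$.

Fix $\beta$ with $s<\beta<2$. This is where the hypothesis $s<2$ enters. For $\varepsilon,R>0$, the upper semicontinuous function

$$
F=W-U+\varepsilon y^\beta
$$

attains a finite maximum on the half-ball $\{|X|\le R,\ y\ge0\}$. We rule out two locations for it.

- *A point with $y>0$ and $|X|<R$.* At such a maximum $\nabla F=0$ and $\Delta F\le0$, so $LF\le0$. But Lemma 2 gives $LF\ge\varepsilon\beta(\beta-s)y^{\beta-2}>0$.
- *A point $(x,0)$ with $x\notin E$ and $|x|<R$.* Near this point $W$ is smooth and even in $y$, so $W(x,y)=W(x,0)+O(y^2)$. By (5), $F(x,y)-F(x,0)\ge\varepsilon y^\beta-O(y^2)$, which is positive for small $y>0$.

The maximum is therefore attained either on $E$, where $F\le0$, or on $\{|X|=R\}$. Hence

$$
W-U\le\sup_{|X|=R}W+\varepsilon R^\beta
$$

on the half-ball. Letting $\varepsilon\to0$ and then $R\to\infty$ proves the claim.

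Now let $y\to\infty$. Since $y^nh(0,y)\to|E|$, the claim together with (3) and (5) gives

$$
(|E|/v_n)^{p/n}=\lim_{y\to\infty}y^p\,W(0,y)\le\|f\|_1 .
$$

By inner regularity of Lebesgue measure, $|\{U_sf>A_s\}|^{p/n}\le v_n^{p/n}\|f\|_1$. Replacing $f$ by $A_sf/\lambda$, we conclude that

$$
\lambda\,|\{U_sf>\lambda\}|^{p/n}\le A_s\,v_n^{p/n}\,\|f\|_1\qquad(\lambda>0). \tag{6}
$$

### The extremals

By homogeneity it suffices to take $f(z)=(R^2-|z|^2)^{-s/2}\chi_{B_R}(z)$. Polar coordinates give

$$
\|f\|_1=\frac\sigma2\,R^p\,\mathrm B\Big(\frac n2,1-\frac s2\Big).
$$

Fix $|x|<R$ and put $q(z)=(R^2-|x|^2-2x\cdot z)/|z|^2$. Then $R^2-|x+z|^2=|z|^2(q(z)-1)$, so Lemma 1 gives

$$
U_sf(x)=\int_{\{q>1\}}(q-1)^{-s/2}\frac{dz}{|z|^n}
=\frac\sigma2\int_1^\infty(t-1)^{-s/2}\frac{dt}t
=\frac\sigma2\,\mathrm B\Big(\frac s2,1-\frac s2\Big).
$$

Since $\mathrm B(\frac s2,1-\frac s2)/\mathrm B(\frac n2,1-\frac s2)=A_s$, we have $U_sf=A_sR^{-p}\|f\|_1$ on $B_R$. Letting $\lambda$ increase to this value shows that

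$$
\|U_sf\|_{n/p,\infty}\ge A_sR^{-p}\|f\|_1\,|B_R|^{p/n}=A_s\,v_n^{p/n}\|f\|_1 .
$$

Together with (6), this proves (a). ∎

## 5. Proof of (b)

Let $2\le s<n$. As before, it suffices to consider $f\ge0$ with $\|f\|_1=1$. We show that $\|U_sf\|_{n/p,\infty}=v_n^{p/n}$ for every such $f$.

For $0<r<2$ we have $(n-r)/p>1$. Jensen's inequality for the probability measure $f\,dz$ gives $(U_sf)^{(n-r)/p}\le U_rf$. By (6) with $r$ in place of $s$,

$$
|\{U_sf>\lambda\}|\le|\{U_rf>\lambda^{(n-r)/p}\}|\le v_n\,A_r^{\,n/(n-r)}\,\lambda^{-n/p}.
$$

As $r\uparrow2$ we have $A_r\to A_2=1$. Hence $\|U_sf\|_{n/p,\infty}\le v_n^{p/n}$.

For the reverse inequality, take $R$ so large that $M_R=\int_{B_R}f>0$. For every $T>0$ we have $U_sf>M_R(T+R)^{-p}$ on $B_T$. Therefore

$$
\|U_sf\|_{n/p,\infty}\ge v_n^{p/n}M_R\Big(\frac T{T+R}\Big)^p .
$$

Letting $T\to\infty$ and then $R\to\infty$ gives $\|U_sf\|_{n/p,\infty}\ge v_n^{p/n}$. This proves (b). ∎
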